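\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\tile}{\mathcal{T}}
\newcommand{\nexp}{\mathrm{NEXP}}
\newcommand{\fpnexp}{\mathrm{FP}^{\mathrm{NEXP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{R}/\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\qfree}{q_{\mathrm{free}}}
\newcommand{\qpay}{q_{\mathrm{pay}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Translationally Invariant Constraint Optimization\\ with an Optimal Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider constraint optimization on an $N\times N$ grid with fixed, translationally invariant constraints between neighbors, so that the input is just the number $N$. Aharonov and Irani proved that computing the optimal cost exactly is $\fpnexp$-complete, and that the problem with a gap of order $N^{1/4}$ is $\nexp$-complete. We show that the function problem remains $\fpnexp$-complete when an additive error of $N^{1-\delta}$, or even $N/2^{(\log N)^{\epsilon}}$, is allowed. We also show that the gapped problem is $\nexp$-complete with gap $N$. This gap is optimal up to a constant factor: for every set of constraints there is a $C$ such that, unconditionally, the problem with gap $CN$ is not $\nexp$-hard under Karp reductions. The results hold for both open and periodic boundary conditions.

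The hardness results come from a realization theorem. Every function $0\le G(N)\le N$ whose upper bounds can be verified in nondeterministic time $O(N^{1/5})$ is, for all large $N$ and up to a fixed multiple of $N$, exactly the optimal cost of some set of constraints. The main ingredient is a low-degree test built into the tiling. It communicates the size of the grid to $N$ independent computations, and each fault can mislead only a constant number of them.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of NP-completeness began with constraint satisfaction, and it reached physics soon afterwards. A system of classical spins with local interactions is a weighted constraint satisfaction problem (CSP), and its ground energy is the cost of an optimal assignment. Barahona \cite{B82} showed that this energy is NP-hard to compute for natural spin glasses. Krentel \cite{Kre88} determined the complexity of computing the optimum of a general weighted CSP: it is complete for $\mathrm{FP}^{\mathrm{NP}}$.

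Most models studied in physics are \emph{translationally invariant} (TI). One fixed interaction is repeated across a lattice, and only the size of the system varies. Gottesman and Irani \cite{GI} showed that the threshold problem for such a system on an $N\times N$ grid, with $N$ given in binary, is $\nexp$-complete. Aharonov and Irani \cite{AI23} then proved the analogue of Krentel's theorem: computing the ground energy exactly is $\fpnexp$-complete. They also showed that $\nexp$-hardness survives a gap of order $N^{1/4}$.

How accurately must the energy be known before the problem becomes hard? The ground energy consists of a bulk term proportional to $N^2$ and a correction of order at most $N$, the length of the boundary. The reductions of \cite{AI23} store their answer in a contribution of size $O(N^{1/4})$, far below either scale. In this paper we show that the whole correction of order $N$ can be programmed. It follows that the hardness of approximation extends to the scale $N$, and we show that it stops there.

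\subsection{Problem Definitions, Results and Main Challenges}

We use the weighted tiling formulation of \cite{GI,AI23}. A set of \emph{tiling rules} $\tile=(T,\delta_H,\delta_V)$ consists of a finite set $T$ of tiles and two functions $\delta_H,\delta_V:T\times T\to\Z$, which give the costs of horizontally and vertically adjacent pairs. We write $\lambda_0(\tile(N))$ for the least total cost of a tiling of the $N\times N$ grid, and $\lambda_0^\circ(\tile(N))$ for the same quantity on the torus $\Z_N^2$. Logarithms are to base $2$.

\begin{definition}
{\sc $(\tile,g)$-AWT (Approximate Weighted Tiling)}

\noindent\textbf{Input:} A positive integer $N$ in binary.

\noindent\textbf{Output:} Any integer within $g(N)$ of $\lambda_0(\tile(N))$.
\end{definition}

Hardness for a function class is meant in Krentel's sense. An input $x$ is mapped in polynomial time to a single $N$, and the value of the function at $x$ is recovered in polynomial time from $x$ and any valid output on $N$. The main theorem of \cite{AI23} is the case $g=0$ of the following.

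\begin{theorem}[Main]\label{th-main}
There is a set of tiling rules $\tile$ such that, for every $0<\epsilon<1$, the problem $(\tile,g)$-AWT is $\fpnexp$-complete for $g(N)=N/2^{(\log N)^{\epsilon}}$. In particular it is $\fpnexp$-complete for $g(N)=N^{1-\delta}$, for every $\delta>0$.
\end{theorem}

For the decision problem we remove the subpolynomial factor as well.

\begin{definition}
{\sc $(\tile,g)$-GWT (Gapped Weighted Tiling)}

\noindent\textbf{Input:} Integers $N$, $a$, $b$ in binary, with $b-a\ge g(N)$.

\noindent\textbf{Output:} Yes if $\lambda_0(\tile(N))\le a$, and no if $\lambda_0(\tile(N))\ge b$. One of the two is promised to hold.
\end{definition}

\begin{theorem}\label{th-gap}
For the same rules $\tile$, the problem $(\tile,g)$-GWT is $\nexp$-complete for $g(N)=N$.
\end{theorem}

Multiplying the costs by a constant gives gap $cN$ for any desired $c$. Nothing more is possible.

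\begin{theorem}\label{th-opt}
For every set of tiling rules $\tile$ there is a constant $C$ such that the following hold for $g(N)=CN$.
\begin{enumerate}
\item[(a)] $(\tile,g)$-GWT is not hard for $\mathrm{EXP}$, and hence not for $\nexp$, under Karp reductions.
\item[(b)] $(\tile,g)$-AWT can be solved in polynomial time with linear advice. Hence it is not $\nexp$-hard even under Turing reductions, unless $\nexp\subseteq\mathrm{P/poly}$.
\end{enumerate}
\end{theorem}

All three theorems also hold with $\lambda_0^\circ$ in place of $\lambda_0$. In dimension $r\ge3$ they hold with every error and gap multiplied by $N^{r-2}$.

The first two theorems follow from a statement that involves no complexity classes.

\begin{definition}
A function $G$ from positive integers to integers is \emph{admissible} if $0\le G(N)\le N$ and some nondeterministic multitape Turing Machine, given $N$ and $0\le y<N$ in binary, runs in time $O(N^{1/5})$ and has an accepting path if and only if $G(N)\le y$.
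\end{definition}

\begin{theorem}[Realization]\label{th-real}
Let $G$ be admissible.
\begin{enumerate}
\item[(a)] There are tiling rules $\tile$ and an integer $\kappa$ such that $\lambda_0(\tile(N))=G(N)-\kappa N$ for all sufficiently large $N$.
\item[(b)] There are tiling rules $\tile^\circ$ with nonnegative costs such that $\lambda_0^\circ(\tile^\circ(N))=G(N)+N$ for all sufficiently large $N$ coprime to $2310=2\cdot3\cdot5\cdot7\cdot11$.
\end{enumerate}
\end{theorem}

A single fault can ruin a computation, so a cost that ranges up to $N$ calls for $N$ separate computations. This raises two difficulties. The first is to force all of them to exist. They cannot occupy disjoint vertical strips, as in \cite{AI23}, because the strips would have constant width. The second is to give them their input. Each must learn $N$ and its own index from a small part of the grid, in the presence of a linear number of faults. That is enough faults to spoil a constant fraction of all rows and columns, and to destroy a global Turing Machine computation many times over.

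\subsection{Tiling Rules and Layers}\label{sec-local}

We work on the torus with rules of bounded range. Section \ref{sec-variants} converts them into rules on pairs, first on the torus and then on the open grid. The site $(i,j)$ lies in column $i$ and row $j$.

\begin{definition}{\bf [Local Systems and Faults]}
A \emph{local system} consists of a finite alphabet $\Sigma$, a radius $\rho$, a set of legal $(2\rho+1)\times(2\rho+1)$ patterns, and a nonnegative integer \emph{price} for each symbol. A \emph{configuration} is a map $\Z_N^2\to\Sigma$, and its price is the sum of the prices of its symbols. A site is a \emph{fault} if the pattern centered there is not legal.
\end{definition}

Our symbols have three layers. We list rules that are checked at a site, and a pattern is legal when all the rules hold at its center. Layer 1 carries a sequence that we call the \emph{ruler}, with one symbol per column. Layer 2 calibrates the ruler against the size of the torus. Layer 3 contains the computations.

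\subsection{Proofs Overview}

\noindent{\bf Theorem \ref{th-real}: Realization.}
The ruler is not produced by a computation. In column $x$ it is meant to show the value of the polynomial
\[
P_N(x)=\frac1N\binom{x}{d}\bmod 1,\qquad d=11,
\]
rounded to constant precision. Although each symbol holds a constant number of bits, about $N^{1/5}$ consecutive symbols determine the leading coefficient to precision $O(N^{-11/5})$. They therefore determine $N$, and they also determine $x$. So the ruler can be read locally.

The ruler can also be checked locally. We send multiples of it along lines of $d+2$ different slopes, so that the values for the progression $i,i+j,\dots,i+(d+1)j$ meet at the site $(i,j)$. That site checks that the $(d+1)$-st difference is small. The torus thus performs every instance of a low-degree test, and a fault spoils just one line of each slope. If the faults number less than a small constant times $N$, we show that on all fault-free columns the $d$-th differences of the ruler are those of a polynomial. Its leading coefficient is described by a number $\theta$ that is an \emph{exact} multiple of $1/N$. Layer 2 restricts $\theta$ to $\{0,1/N,-1/N\}$.

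A parity constraint forces every fault-free column to contain the corner of a rectangular box. The tiling chooses where the boxes go and how large they are, and there is room for $N$ boxes of side $\Theta(\sqrt N)$. Each box guesses a size $M$ and a label $y$, and compares the ruler with $P_M(y),P_M(y+1),\dots$. It then either proves that $G(M)\le y$ or pays $1$. With $F$ faults, all but $O(F)$ columns have a box with $M=N$, and these boxes have distinct labels. So at least $G(N)-O(F)$ of them pay. A large constant penalty per fault then makes faults unprofitable.

\medskip
\noindent{\bf Theorems \ref{th-main} and \ref{th-gap}: Hardness.}
We let $N$ encode a nondeterministic minimization problem with a $k$-bit answer, and let $G(N)$ be that answer rescaled to the range $[0,N]$. An estimate with error $N/2^{k+3}$ reveals the answer. The case $k=1$ gives the gapped problem, and Krentel's argument gives the function problem.

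\medskip
\noindent{\bf Theorem \ref{th-opt}: Optimality.}
The optimal cost is $eN^2+O(N)$ for a fixed real number $e$. A coarser estimate only gives information about $e$.

\subsection{Discussion, Related Work, and Open Problems}

The closest work is \cite{AI23}, and we know of no later improvement to its bounds. We take from it the idea of adding up many independent computations, each of which has its own index and pays $0$ or $1$. There, the indices are widths of intervals laid out by a fault-tolerant Turing Machine, and a further machine makes the computations agree on one guess for the oracle answers. Our computations test different thresholds, so they need not agree on anything. The remark in \cite{AI23} that a linear gap is impossible on a lattice concerns gaps proportional to the number of sites, and does not conflict with Theorem \ref{th-gap}. Rewards that attract special tiles to the boundary appear in \cite{GI,AI23}, and the use of odd $N$ to break the symmetry of a periodic system comes from \cite{GI}.

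Layer 1 is the finite-difference test of Rubinfeld and Sudan \cite{RS96}, which generalizes the linearity test of \cite{BLR93}. Approximate and circle-valued relatives of this test are studied in \cite{EKR01,ET12}. Our analysis combines two known devices: the passage from progressions to cubes, familiar from Gowers's work \cite{Gow01}, and Kazhdan's averaging argument for approximate homomorphisms \cite{Kaz82}. We prove the versions that we need. Arithmetic sequences carried along lines have been used to control fault-free tilings \cite{FS16,GT22,AHI26}. Durand, Romashchenko and Shen \cite{DRS12} construct tile sets that tolerate sparse random errors. The new step here is to use a low-degree test to distribute the system size in the presence of linearly many adversarial faults.

The complexity of the number $e$ itself is studied by Aharonov and Irani \cite{AI22} and by Watson and Cubitt \cite{WC22}; see also \cite{DCST26} for recent quantum results. Watson and Cubitt observe that a single real number is unlikely to be hard under polynomial-time reductions. Theorem \ref{th-opt} applies this observation, together with the standard fact that P-selective sets, such as left cuts of real numbers \cite{Sel79}, are not $\mathrm{EXP}$-hard under Karp reductions. The substance of this paper is the matching lower bound.

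Our constructions have $e=0$, so they do not answer the question in \cite{AI23} of whether computing $e$ is complete for $\mathrm{EXP}^{\nexp}$. Our tile sets are also enormous. It would be interesting to obtain a linear gap with few tiles, or with costs that are invariant under rotations and reflections.

\subsection{Paper Outline}

Section \ref{sec-tilings} relates local systems to tiling rules and encodes computations. Section \ref{sec-ruler} constructs the ruler and Section \ref{sec-analysis} proves that it is fault tolerant. Section \ref{sec-read} adds the computations and proves Theorem \ref{th-real}. Section \ref{sec-hard} derives Theorems \ref{th-main} and \ref{th-gap}, and Section \ref{sec-opt} proves Theorem \ref{th-opt}.

\section{Tilings and Turing Machines}\label{sec-tilings}

\subsection{Equivalence of Tiling Variants}\label{sec-variants}

\begin{lemma}\label{lem-pairs}
{\bf [From Local Systems to Pairs]}
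For every local system and positive integer $W$ there are tiling rules $\tile^\circ$ with nonnegative costs and the following property. Suppose that on $\Z_N^2$ some fault-free configuration has price $E$, and that for every $F$, each configuration with $F$ faults has price at least $E-WF$. Then $\lambda_0^\circ(\tile^\circ(N))=E$.
\end{lemma}

\begin{proof}
The tiles are the legal patterns. An adjacent pair costs $(2\rho+1)^2W$ if its two patterns disagree on their overlap. A horizontal pair also pays the price of the center of its left pattern. A fault-free configuration gives a tiling whose cost is its price.

Conversely, take a tiling with $b$ disagreeing pairs, and form a configuration from the centers of its tiles. If the square of radius $\rho$ around a site contains no disagreeing pair, the tile at that site is the actual pattern there, so the site is not a fault. Hence $F\le(2\rho+1)^2b$. The cost of the tiling is at least the price plus $WF$, which is at least $E$.
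\end{proof}

\begin{lemma}\label{lem-open}
{\bf [From the Torus to the Grid]}
Let $\tile^\circ$ have nonnegative costs and let $q\ge1$. There are tiling rules $\tile$ and an integer $U$ such that for all $N\ge2$,
\[
\lambda_0(\tile(N))=\lambda_0^\circ(\tile^\circ(qN+1))-4UN .
\]
\end{lemma}

\begin{proof}
A tile of $\tile$ consists of a $(q+1)\times(q+1)$ \emph{patch} of $\tile^\circ$-tiles, a \emph{row register} and a \emph{column register} holding $q+1$ such tiles each, and two flags $\alpha,\beta\in\{\first,\mathsf{middle},\last\}$.

A tiling of $\Z_{qN+1}^2$ is meant to be encoded as follows. The patch at position $(i,j)$, for $0\le i,j<N$, is its restriction to $\{qi,\dots,qi+q\}\times\{qj,\dots,qj+q\}$. The row register holds the left edge of the patch at $(0,j)$, and the column register holds the bottom edge of the patch at $(i,0)$. The flag $\alpha$ says whether $i=0$, $0<i<N-1$ or $i=N-1$, and $\beta$ does the same for $j$.

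A tile \emph{owns} the sites of its patch, except for the right edge if $\alpha\ne\last$ and the top edge if $\beta\ne\last$. Its \emph{weight} is the total $\tile^\circ$-cost of the pairs formed by an owned site and its right or upper neighbor, where neighbors beyond the patch are read from the registers. In an intended encoding each torus site has one owner, and the weights add up to the cost of the torus tiling. Let $c$ be $2(q+1)^2$ times the largest cost in $\tile^\circ$, and put $U=4c$.

Let $t$ be the left neighbor of $t'$, with flags $\alpha$ and $\alpha'$. The pair is \emph{illegal} if the patches disagree on their common edge, or the row registers differ, or $\alpha=\last$, or $\alpha'=\first$, or $\alpha=\first$ and the row register of $t$ is not the left edge of its patch. Illegal vertical pairs are defined symmetrically. Put $\psi(\first)=U$, $\psi(\mathsf{middle})=0$ and $\psi(\last)=-U$. The horizontal pair costs
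\[
U\cdot[\text{illegal}]+\psi(\alpha')-\psi(\alpha)+\mathrm{weight}(t)+[\alpha'=\last]\cdot\mathrm{weight}(t'),
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. A vertical pair costs $U\cdot[\text{illegal}]+\psi(\beta')-\psi(\beta)$, where $\beta'$ is the flag of the upper tile. The $\psi$ terms telescope to $-2U$ in each row and column of an intended encoding. This proves the inequality $\le$.

Now take any tiling of the grid. A \emph{defect} of a row is an illegal horizontal pair in it, or a wrong flag $\alpha$ at one of its two ends. Defects of columns are defined likewise. If there are $b$ defects in all, the cost is at least
\[
-4UN+Ub+(\text{total weight})-cb .
\]
The last term allows for rightmost tiles whose weight is not charged.

Define a torus tiling by reading each site from the position that is meant to own it. The \emph{share} of a position is the cost, in this torus tiling, of the pairs that the position is meant to account for. A share is at most $c$. It equals the weight of the tile there unless that tile takes part in a defect, or is the last tile of a row or column that has a defect. Each defect affects at most three positions in this way. So the total weight is at least $\lambda_0^\circ(\tile^\circ(qN+1))-3cb$. As $U=4c$, the inequality $\ge$ follows.
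\end{proof}

\subsection{Encoding Turing Machine Computations in Tilings}\label{sec-boxes}

Let $V$ be a nondeterministic one-tape Turing Machine. Its tape has an input track and a work track, it may have several start states, and its accepting state loops in place. Suppose that each site has an \emph{input symbol}, supplied by another layer.

A site is either empty or a \emph{cell}. A cell has any subset of the flags $\mathsf L,\mathsf R,\mathsf B,\mathsf T$ (left, right, bottom, top), a tape symbol, and possibly a \emph{head}. A head records a state and a transition of $V$ that applies to this state and tape symbol. A \emph{corner} is a cell with flags $\mathsf L$ and $\mathsf B$. The following rules are checked at each cell.

\begin{description}
\item[(B1)] If it lacks $\mathsf R$, its right neighbor is a cell that lacks $\mathsf L$ and has the same $\mathsf B$ and $\mathsf T$ flags.
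\item[(B2)] If it lacks $\mathsf T$, its upper neighbor is a cell that lacks $\mathsf B$ and has the same $\mathsf L$ and $\mathsf R$ flags.
\item[(B3)] If it has $\mathsf B$, its tape symbol is the input symbol of the site with a blank work track. In this case it has a head exactly when it is a corner, and that head is in a start state.
\item[(B4)] A head does not move left from a cell with $\mathsf L$, or right from a cell with $\mathsf R$. A head in a cell with $\mathsf T$ is in the accepting state.
\item[(B5)] If it lacks $\mathsf T$, the tape symbol and the state (or absence of a head) in its upper neighbor are those produced by the transitions recorded in the cell and its horizontal neighbors. The left neighbor is ignored if the cell has $\mathsf L$, and the right neighbor if it has $\mathsf R$.
\end{description}

A \emph{box} is a rectangle of width at most $N$ whose rows, from bottom to top, form an accepting run of $V$ on the input symbols of its bottom row. The head starts in the lower left site and never leaves the rectangle. Disjoint boxes with their sides flagged, and with all other sites empty, satisfy (B1)--(B5).

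\begin{lemma}\label{lem-boxes}
{\bf [One Fault Spoils One Box]}
In a configuration with $F$ faults, all but at most $F$ corners are lower left sites of boxes.
\end{lemma}

\begin{proof}
The \emph{parent} of a cell without $\mathsf B$ is the site below it. The parent of a cell with $\mathsf B$ but without $\mathsf L$ is the site to its left. Other sites have no parent. The \emph{territory} of a corner consists of the corner and all sites whose chain of parents reaches it. Territories are disjoint, so at most $F$ of them contain a fault.

Consider a corner whose territory has no fault. By (B1), walking right from it stays in the territory until a cell with $\mathsf R$ is reached. This happens before the walk returns to the corner, which has $\mathsf L$. We obtain a segment of the territory with $\mathsf L$ only in its first cell and $\mathsf R$ only in its last. By (B1), all cells of such a segment have the same $\mathsf T$ flag. If they lack it, (B2) shows that the segment above is another one of the same kind. The process ends with a segment flagged $\mathsf T$, since by (B2) it cannot return to the bottom row. Rules (B3)--(B5) hold throughout the resulting rectangle, so by induction its rows form an accepting run.
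\end{proof}

\section{Layers 1 and 2: Creating the Ruler}\label{sec-ruler}

Fix the constants
\[
d=11,\qquad D=d+1=12,\qquad K=2^{25}.
\]
Until the end of Section \ref{sec-read} we work on $\Z_N^2$, where $N\ge100$ is coprime to $2310$. Thus $N$ is odd and $1,\dots,D$ are invertible modulo $N$.

For $z\in\TT$, let $\|z\|$ be the distance to $0$, and let $\langle z\rangle=\lfloor Kz\rfloor/K\bmod1$. We write $\Delta_sf(x)=f(x+s)-f(x)$, and $\Delta_{\mathbf s}=\Delta_{s_1}\cdots\Delta_{s_k}$ for $\mathbf s=(s_1,\dots,s_k)$. For every $M\ge1$, the function $P_M(x)=\binom xd/M\bmod 1$ on $\Z$ satisfies
\begin{equation}\label{eq-P}
\Delta_1^{d-1}P_M(x)=\frac xM,\qquad \Delta_{s_1}\cdots\Delta_{s_d}P_M(x)=\frac{s_1\cdots s_d}{M}.
\end{equation}
Since $d!\binom xd$ has integer coefficients and $d!$ is invertible modulo $N$, the function $P_N$ is well defined on $\Z_N$.

\subsection{Layer 1: The Low-Degree Test}

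Each site holds values $a_0,\dots,a_D\in\frac1K\Z/\Z$. The value $a_0$ is the ruler. The rules at $(i,j)$ are:
\begin{description}
\item[(R1)] $a_\ell(i,j)=a_\ell(i+\ell,j-1)$ for $\ell=0,\dots,D$.
\item[(R2)] $\|a_0(i,j)+\dots+a_D(i,j)\|\le(D+1)/K$.
\end{description}

\subsection{Layer 2: Calibration}

Each site holds a bit $p$ and a real number $\mu\in\{0,\frac1K,\dots,\frac{K-1}K\}$, and may be marked as a \emph{break}. The rules at $(i,j)$ are:
\begin{description}
\item[(C1)] If $(i,j)$ is not a break, then $p(i+1,j)\ne p(i,j)$ and $\mu(i+1,j)\ge\mu(i,j)$.
\item[(C2)] $\|\Delta_1^{d-1}a_0(i,j)-\mu(i,j)\|\le2^d/K$, where the differences are taken in the variable $i$.
\end{description}
Because $N$ is odd, every fault-free row contains a break.

\begin{lemma}\label{lem-ruler}
{\bf [The Intended Ruler]}
Layers 1 and 2 can be filled in without violating their rules so that $a_0(i,j)=\langle P_N(i)\rangle$ and each row has exactly one break.
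\end{lemma}

\begin{proof}
Put $a_\ell(i,j)=\big\langle(-1)^\ell\binom D\ell P_N(i+\ell j)\big\rangle$. Then (R1) holds. Before rounding, the sum in (R2) is $\Delta_j^DP_N(i)=0$, and rounding moves each term by less than $1/K$.

For $0\le i<N$ put $p(i,j)=i\bmod2$ and $\mu(i,j)=\lfloor Ki/N\rfloor/K$, and put the breaks in column $N-1$. Then (C1) holds. By \eqref{eq-P}, the quantity in (C2) is at most $(2^{d-1}+1)/K$.
\end{proof}

\section{Analysis of the Ruler: Proving Fault Tolerance}\label{sec-analysis}

Throughout this section we fix a configuration with $F<N/2^{16}$ faults. Let $B_\ell$ be the set of $c\in\Z_N$ such that the line $\{(i,j):i+\ell j=c\}$ contains a fault. Then $|B_\ell|\le F$. For $c\notin B_\ell$, rule (R1) makes $a_\ell$ constant on this line, and we call its value $f_\ell(c)$. We abbreviate $B=B_0$ and $f=f_0$. So $B$ is the set of columns that contain a fault, and $f$ is the ruler on the other columns.

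A site in a column outside $B$ is not a fault. Therefore (R2) gives
\begin{equation}\label{eq-test}
\Big\|\sum_{\ell=0}^Df_\ell(x+\ell j)\Big\|\le\frac{13}{K}<2^{-21}
\qquad\text{whenever }x+\ell j\notin B_\ell\text{ for all }\ell .
\end{equation}

The \emph{cube} $(x;\mathbf s)$ of dimension $k$ has the vertices $x+\sum_m\omega_ms_m$, for $\omega\in\{0,1\}^k$. It is \emph{clean} if none of them is in $B$, and in that case $\Delta_{\mathbf s}f(x)$ is defined. For fixed $\mathbf s$, the cube is clean for all but at most $2^kF$ values of $x$.

\subsection{Two Facts about the Circle}

\begin{fact}\label{fact-small}
Let $\eta\le1/4$, and let $H$ be a positive integer. If $\|s_1\cdots s_kz\|\le\eta$ for all $s_1,\dots,s_k\in\{1,\dots,H\}$, then $\|z\|\le\eta/H^k$.
\end{fact}

\begin{proof}
Let $k=1$. If $s<H$ and $s\|z\|\le\eta$, then $(s+1)\|z\|\le2\eta\le1/2$, so $(s+1)\|z\|=\|(s+1)z\|\le\eta$. By induction $H\|z\|\le\eta$. For general $k$, apply this to one variable at a time.
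\end{proof}

\begin{fact}\label{fact-char}
Let $g:\Z_N\to\TT$ satisfy $\|g(u)+g(v)-g(u+v)\|\le\eta<1/4$ for all $u,v$. Then there is $\chi\in\frac1N\Z/\Z$ with $\|g(u)-u\chi\|\le\eta$ for all $u$.
\end{fact}

\begin{proof}
Let $c(u,v)\in[-\eta,\eta]$ be the real number congruent to $g(u)+g(v)-g(u+v)$. The identity
\[
c(u,v)+c(u+v,w)=c(v,w)+c(u,v+w)
\]
holds modulo $1$, and hence exactly, since $4\eta<1$. Let $\gamma(u)$ be the average of $c(u,w)$ over $w\in\Z_N$. Averaging the identity over $w$ gives $c(u,v)=\gamma(u)+\gamma(v)-\gamma(u+v)$. So $g-\gamma$ is a homomorphism from $\Z_N$ to $\TT$, and $|\gamma|\le\eta$.
\end{proof}

\subsection{Differences over Clean Cubes}

\begin{lemma}\label{lem-cubes}
{\bf [From Progressions to Cubes]}
Every clean cube $(x;\mathbf s)$ of dimension $D$ satisfies $\|\Delta_{\mathbf s}f(x)\|\le2^{-9}$.
\end{lemma}

\begin{proof}
Write $s_m=mu_m$ with $u_m\in\Z_N$, for $m=1,\dots,D$. For $j\in\Z_N$ and $\omega\in\{0,1\}^D$, put
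\[
x_\omega=x+\sum_m\omega_ms_m,\qquad j_\omega=j-\sum_m\omega_mu_m .
\]
Then
\[
x_\omega+\ell j_\omega=x+\ell j+\sum_m\omega_m(m-\ell)u_m .
\]
For $\ell\ge1$ this point does not depend on $\omega_\ell$, and it runs through $\Z_N$ once as $j$ does. Since $D2^DF<N$, we can choose $j$ so that $x_\omega+\ell j_\omega\notin B_\ell$ for all $\omega$ and all $\ell\ge1$. The same holds for $\ell=0$ because the cube is clean.

So \eqref{eq-test} applies to all $2^D$ pairs $(x_\omega,j_\omega)$. Add the corresponding sums with signs $(-1)^{\omega_1+\dots+\omega_D}$. For each $\ell\ge1$ the terms involving $f_\ell$ cancel in pairs. What remains is $\Delta_{\mathbf s}f(x)$, and its norm is at most $2^D2^{-21}=2^{-9}$.
\end{proof}

\begin{lemma}\label{lem-theta}
{\bf [The Leading Coefficient]}
There is $\theta\in\frac1N\Z/\Z$ such that every clean cube $(x;\mathbf s)$ of dimension $d$ satisfies
\[
\|\Delta_{\mathbf s}f(x)-s_1\cdots s_d\,\theta\|\le2^{-7}.
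\]
\end{lemma}

\begin{proof}
Let $\eta=2^{-9}$. For each $\mathbf s\in\Z_N^d$ choose a clean cube $(x_{\mathbf s};\mathbf s)$, and put $\Lambda(\mathbf s)=\Delta_{\mathbf s}f(x_{\mathbf s})$. Any clean cube $(x;\mathbf s)$ forms, together with this one, the clean cube $(x_{\mathbf s};\mathbf s,x-x_{\mathbf s})$ of dimension $D$. By Lemma \ref{lem-cubes},
\begin{equation}\label{eq-Lambda}
\|\Delta_{\mathbf s}f(x)-\Lambda(\mathbf s)\|\le\eta .
\end{equation}

Let $\mathbf s'=(s_2,\dots,s_d)$ and $u,v\in\Z_N$. Since $3\cdot2^dF<N$, there is an $x$ for which all three cubes in the identity
\[
\Delta_{(u+v,\mathbf s')}f(x)=\Delta_{(u,\mathbf s')}f(x+v)+\Delta_{(v,\mathbf s')}f(x)
\]
are clean. By \eqref{eq-Lambda}, $\Lambda$ is additive in its first argument up to an error of $3\eta$. The same argument applies to each of the other arguments.

Fact \ref{fact-char} now gives $\chi(\mathbf s')\in\frac1N\Z/\Z$ with $\|\Lambda(s_1,\mathbf s')-s_1\chi(\mathbf s')\|\le3\eta$ for all $s_1$. Consider an additivity error of $\chi$ in one of its arguments,
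\[
z=\chi(\dots,u,\dots)+\chi(\dots,v,\dots)-\chi(\dots,u+v,\dots).
\]
For every integer $s_1$ we have $\|s_1z\|\le3\cdot3\eta+3\eta<1/4$. Fact \ref{fact-small}, with $H$ arbitrarily large, shows that $z=0$. So $\chi$ is exactly additive in each argument, and $\chi(\mathbf s')=s_2\cdots s_d\,\theta$ with $\theta=\chi(1,\dots,1)$. Together with \eqref{eq-Lambda}, this gives the claim with error $4\eta=2^{-7}$.
\end{proof}

\begin{lemma}\label{lem-wind}
{\bf [Calibration]}
If some fault-free row has exactly one break, then $\theta\in\{0,1/N,-1/N\}$.
\end{lemma}

\begin{proof}
Translate the configuration so that this break is in column $N-1$. By (C1), the values of $\mu$ in the row satisfy $0\le\mu(0)\le\dots\le\mu(N-1)<1$. Fix $1\le s\le N/10$. The numbers $\mu(x+s)-\mu(x)$, for $0\le x<N-s$, are nonnegative, and their sum telescopes to at most $s$.

The cube $(x;1,\dots,1,s)$ of dimension $d$ has at most $2d$ distinct vertices. It is therefore clean for at least $N-s-2dF\ge4N/5$ of these values of $x$. For one of them, $\mu(x+s)-\mu(x)\le s/(4N/5)\le1/8$. Apply Lemma \ref{lem-theta} to this cube, and apply (C2) at $x$ and at $x+s$. We obtain
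\[
\|s\theta\|\le2^{-7}+\frac{2^{d+1}}K+\frac18\le\frac17 .
\]
By Fact \ref{fact-small}, $\|\theta\|\le1/(7\lfloor N/10\rfloor)<2/N$. Since $\theta$ is a multiple of $1/N$, the lemma follows.
\end{proof}

\section{Layer 3: Reading the Ruler}\label{sec-read}

\subsection{The Layer 3 Computation}

Let $G$ be admissible. Define
\[
h(M)=\lceil M^{1/5}\rceil,\qquad H(M)=\lfloor h(M)/2d\rfloor .
\]
Since $d/5>2$, there is a constant $M_0\ge4$ such that $H(M)^d>M(M+1)$ for all $M\ge M_0$. As $H(M)\le M$, we then also have $H(M)^{d-1}>M$.

The machine $V$ has two start states, $\qfree$ and $\qpay$. On input symbols $b_0,b_1,\dots$ it does the following.
\begin{enumerate}
\item It guesses a \emph{size} $M\ge M_0$ and a \emph{label} $0\le y<M$.
\item It visits the first $h(M)$ input symbols, and rejects unless $b_t=\langle P_M(y+t)\rangle$ for all $0\le t<h(M)$.
\item If it started in $\qpay$, it accepts. If it started in $\qfree$, it runs the machine that verifies $G(M)\le y$, and accepts if that machine does.
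\end{enumerate}
On a multitape machine, a run that guesses $M$ takes $M^{1/5}(\log M)^{O(1)}$ steps. We let $V$ be the usual one-tape simulation, which has quadratic overhead \cite{HS65} and never moves left of its starting position. It takes $M^{2/5}(\log M)^{O(1)}=o(\sqrt M)$ steps.

Layer 3 consists of the cells of Section \ref{sec-boxes} for this machine, with $a_0$ as the input symbol. In addition every site holds one more bit, subject to the following rule.
\begin{description}
\item[(B6)] If a site is not a corner, its bit differs from the bit of the site above it.
\end{description}
Because $N$ is odd, every fault-free column contains a corner.

Finally we set the prices. A break contributes $1$, a corner whose head is in state $\qpay$ contributes $1$, and nothing else contributes. Together with the rules (R1)--(R2), (C1)--(C2) and (B1)--(B6), this defines a local system of radius $D$ that does not depend on $N$.

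\begin{lemma}\label{lem-upper}
{\bf [Upper Bound on the Price]}
For all sufficiently large $N$ coprime to $2310$, there is a fault-free configuration of price $N+G(N)$.
\end{lemma}

\begin{proof}
Fill in Layers 1 and 2 by Lemma \ref{lem-ruler}. This uses $N$ breaks. Let $n=\lfloor\sqrt{N/2}\rfloor$, and cut $\Z_N$ into intervals with lengths between $n$ and $2n-1$. Let $r(x)\in\{0,\dots,2n-2\}$ be the position of $x$ in its interval. Assign to column $x$ the $n\times n$ square with lower left site $(x,n\,r(x))$.

These squares are disjoint. Squares with different values of $r$ use different rows, since $n(2n-1)\le N$. Distinct columns with the same value of $r$ are at distance at least $n$ in both directions around the torus.

In the square of column $x\in\{0,\dots,N-1\}$, place a run of $V$ that guesses $M=N$ and $y=x$. It starts in $\qpay$ if $x<G(N)$, and in $\qfree$ otherwise. There is an accepting run of this kind with $o(\sqrt N)$ steps, so it fits when $N$ is large. Each column has exactly one corner, so (B6) can be satisfied. Exactly $G(N)$ corners pay.
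\end{proof}

\subsection{Analysis of Layer 3}

In this subsection we fix a configuration with $F<N/2^{16}$ faults in which some fault-free row has exactly one break. All results of Section \ref{sec-analysis} apply to it.

A box could try to cheat by reading a stretch of the ruler in which many columns are faulty. We first show that few boxes have this opportunity, whatever their widths.

\begin{definition}{\bf [Crowded and Good Columns]}
A column $x$ is \emph{crowded} if, for some $1\le h\le N$, more than $h/2^{d+2}$ of the columns $x,\dots,x+h-1$ lie in $B$. A column that is not crowded is not in $B$, so it contains a corner. We select one corner in each such column. The column is \emph{good} if its selected corner is the lower left site of a box.
\end{definition}

\begin{lemma}\label{lem-good}
{\bf [Lower Bound on the Number of Good Columns]}
At least $N-(2^{14}+1)F$ columns are good.
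\end{lemma}

\begin{proof}
We use the covering argument behind the Hardy--Littlewood maximal inequality. For each crowded column take an interval that witnesses this, and pass to a minimal subfamily that covers all crowded columns. No column lies in three of its intervals, because the one reaching farthest to the left of that column and the one reaching farthest to the right would make the third redundant. So the number of crowded columns is at most
\[
\sum_I|I|\le2^{d+2}\sum_I|I\cap B|\le2^{d+3}|B|\le2^{14}F .
\]
By Lemma \ref{lem-boxes}, at most $F$ of the remaining columns fail to be good.
\end{proof}

\begin{lemma}\label{lem-read}
{\bf [Good Columns Read the Ruler Correctly]}
The box of every good column guesses the size $M=N$. The boxes of distinct good columns guess distinct labels.
\end{lemma}

\begin{proof}
Let $x$ be a good column whose box guesses $M$ and $y$. Write $h=h(M)$ and $H=H(M)$. The run visits $h$ cells inside the box, so $h\le N$. It accepts, so
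\begin{equation}\label{eq-match}
f(x+t)=\langle P_M(y+t)\rangle\qquad\text{for all }0\le t<h\text{ with }x+t\notin B .
\end{equation}
Since $x$ is not crowded, at most $h/2^{d+2}$ values of $t$ are excluded.

\emph{The size.} Let $\mathbf s\in\{1,\dots,H\}^d$. There are at least $h/2$ integers $0\le t<h/2$, and for each of them the cube $(x+t;\mathbf s)$ lies within $x,\dots,x+h-1$. Each of its $2^d$ vertices falls in $B$ for at most $h/2^{d+2}$ values of $t$. So the cube is clean for some $t$. By \eqref{eq-match} and \eqref{eq-P}, the difference $\Delta_{\mathbf s}f(x+t)$ is within $2^d/K$ of $s_1\cdots s_d/M$. Lemma \ref{lem-theta} then gives
\[
\|s_1\cdots s_d\,(\theta-1/M)\|\le2^{-7}+2^d/K\le1/4 .
\]
This holds for every $\mathbf s$, so by Fact \ref{fact-small},
\[
\|\theta-1/M\|\le H^{-d}<\frac1{M(M+1)} .
\]
By Lemma \ref{lem-wind}, $\theta$ is one of $0$, $1/N$ and $-1/N$. Since $M,N\ge4$, the left side is the ordinary distance between this number and $1/M$. The numbers $0$ and $-1/N$ are at distance at least $1/M$ from $1/M$. If $N\ne M$, then $1/N$ is at distance at least $1/(M(M+1))$. Hence $\theta=1/N$ and $M=N$.

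\emph{The label.} Suppose that the boxes of the good columns $x$ and $x'$ guess the same label. Both guess the size $N$, so \eqref{eq-match} holds for both with the same right side. Let $\mathbf s\in\{1,\dots,H\}^{d-1}$. The cubes $(x+t;\mathbf s)$ and $(x'+t;\mathbf s)$ have $2^d$ vertices in total, so by the same count both are clean for some $0\le t<h/2$. The function $f$ takes equal values at their corresponding vertices. Therefore
\[
\Delta_{(\mathbf s,\,x'-x)}f(x+t)=0 .
\]
Lemma \ref{lem-theta}, with $\theta=1/N$, gives $\|s_1\cdots s_{d-1}(x'-x)/N\|\le2^{-7}$. By Fact \ref{fact-small}, $\|(x'-x)/N\|\le H^{-(d-1)}<1/N$. Hence $x=x'$ in $\Z_N$.
\end{proof}

\subsection{Putting the Layers Together}

\begin{lemma}\label{lem-lower}
{\bf [Lower Bound on the Price]}
Every configuration with $F$ faults has price at least $N+G(N)-2^{17}F$.
\end{lemma}

\begin{proof}
Recall that $N+G(N)\le2N$. If $F\ge N/2^{16}$ there is nothing to prove, so assume $F<N/2^{16}$. At least $N-F$ rows are fault-free, and each of them contains a break. If each contains two or more, the price is at least $2N-2F$ and we are done.

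Otherwise Lemmas \ref{lem-good} and \ref{lem-read} apply. A good column whose box starts in $\qfree$ has verified that its label $y$ satisfies $G(N)\le y<N$. The labels are distinct, so there are at most $N-G(N)$ such columns. Hence at least $G(N)-(2^{14}+1)F$ good columns have a corner in state $\qpay$. Adding the breaks, the price is at least $N+G(N)-(2^{14}+2)F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-real}]
Part (b) follows from Lemmas \ref{lem-upper} and \ref{lem-lower}, by Lemma \ref{lem-pairs} with $W=2^{17}$.

For part (a), let $q=2310$. Define $G'(qN+1)=G(N)+N-1$ for $N\ge1$, and let $G'$ be $0$ elsewhere. Then $G'$ is admissible. Apply part (b) to $G'$, and then apply Lemma \ref{lem-open}. Since $qN+1$ is coprime to $2310$, for all large $N$ we get
\[
\lambda_0(\tile(N))=(qN+1)+(G(N)+N-1)-4UN=G(N)-(4U-q-1)N .\qedhere
\]
\end{proof}

\section{Gapped and Approximate Weighted Tiling}\label{sec-hard}

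\subsection{Containment}

As observed in \cite{GI,AI23}, whether $\lambda_0(\tile(N))\le a$ can be decided in $\nexp$ by guessing a tiling. Binary search with $O(\log N)$ such queries finds $\lambda_0(\tile(N))$ exactly. So GWT is in $\nexp$ and AWT is in $\fpnexp$. The same holds on the torus.

\subsection{A Universal Admissible Function}

Fix a binary encoding $w$ of triples $(A,x,1^k)$, where $A$ is a nondeterministic one-tape Turing Machine, $x$ is a string and $k\ge1$. We say that $N$ \emph{encodes} the triple if $N=2310n+1$ and the binary expansion of $n$ is $1w10^t$ for some $t\ge0$. The number $N$ determines $w$, is coprime to $2310$, and satisfies $N\ge2^k$.

For such an $N$, consider the paths of $A$ on $x$ that halt within $N^{1/6}$ steps and output a $k$-bit number. Let $\opt(N)$ be the least of these numbers, or $2^k-1$ if there are none. Define
\[
G(N)=\opt(N)\cdot\Big\lfloor\frac N{2^k-1}\Big\rfloor ,
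\]
and put $G(N)=0$ if $N$ does not encode a triple.

This function is admissible. Clearly $0\le G(N)\le N$. To verify $G(N)\le y$, it suffices to try the default value $2^k-1$ and to simulate one guessed path of $A$, which takes time $N^{1/6}(\log N)^{O(1)}$. Let $\tile$, $\kappa$ and $\tile^\circ$ be given by Theorem \ref{th-real} for this $G$.

Suppose that $A$ is a fixed machine that runs in time $2^{\mathrm{poly}(|x|)}$, and that $k$ is polynomial in $|x|$. By taking $t$ to be a large enough polynomial in $|x|$, we can compute in polynomial time an $N$ that encodes $(A,x,1^k)$, for which $N^{1/6}$ exceeds the running time of $A$ and Theorem \ref{th-real} applies. We call such an $N$ \emph{padded}.

\subsection{Hardness}

\begin{proof}[Proof of Theorem \ref{th-gap}]
Let $L\in\nexp$. Let $A$ run a nondeterministic machine for $L$, and output $0$ if it accepts and $1$ otherwise. Take $k=1$ and a padded $N$. Then $G(N)=0$ if $x\in L$, and $G(N)=N$ if $x\notin L$. The reduction outputs $N$, $a=-\kappa N$ and $b=a+N$. On the torus it outputs $N$, $a=N$ and $b=2N$.
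\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $\varphi\in\fpnexp$ be computed by a polynomial-time machine $Q$ with an oracle for $L\in\nexp$. We may assume that, whatever answers it receives on input $x$, the machine makes exactly $m$ queries and writes its output in an encoding of exactly $m$ bits, where $m$ is polynomial in $|x|$.

We turn $\varphi$ into a minimization problem by Krentel's argument \cite{Kre88}. The machine $A$ guesses a string $z\in\{0,1\}^m$ and runs $Q$ with $z$ as the oracle answers. For each query that $z$ answers with $1$, it runs a nondeterministic machine for $L$, and it halts without output if that machine rejects. If all these runs accept, $A$ outputs the $2m$-bit number formed by the complement of $z$ followed by the output of $Q$.

The true answer string $z^*$ leads to an output. Suppose that some $z\ne z^*$ does too, and consider the first position where they differ. The query at this position is the same for both strings, and $z$ cannot falsely answer it with $1$. So $z$ has a $0$ there and $z^*$ has a $1$, and the output for $z$ is larger. It follows that the last $m$ bits of the least output encode $\varphi(x)$.

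Take $k=2m$, and take a padded $N$ that also satisfies $(\log N)^\epsilon\ge k+3$. A polynomial $t$ still suffices. The allowed error is then at most $N/2^{k+3}$, while
\[
\Big\lfloor\frac N{2^k-1}\Big\rfloor\ge\frac N{2^{k+1}} .
\]
Given a valid estimate of $\lambda_0(\tile(N))$, add $\kappa N$, divide by $\lfloor N/(2^k-1)\rfloor$, and round to the nearest integer. The result is $\opt(N)$, from which we read off $\varphi(x)$. On the torus, subtract $N$ instead of adding $\kappa N$. Finally, $N^{1-\delta}\le N/2^{(\log N)^\epsilon}$ for large $N$, which gives the second statement.
\end{proof}

\section{The Linear Gap is Optimal}\label{sec-opt}

The following estimate is standard.

\begin{lemma}\label{lem-bulk}
{\bf [The Bulk Term]}
Let $c\ge1$ bound the absolute values of the costs in $\tile$. There is a real number $e$ such that $\lambda_0(\tile(N))$ and $\lambda_0^\circ(\tile(N))$ are both within $4cN$ of $eN^2$ for all $N$.
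\end{lemma}

\begin{proof}
Put $u(N)=\lambda_0(\tile(N))/N^2$. Deleting at most $2k^2N$ adjacent pairs splits the grid of side $kN$ into $k^2$ independent grids of side $N$. Hence $|u(kN)-u(N)|\le2c/N$. Comparing $u(M)$ and $u(N)$ with $u(MN)$ gives $|u(M)-u(N)|\le2c/M+2c/N$. So $u$ converges to a limit $e$, and $|u(N)-e|\le2c/N$. The torus has $2N$ more pairs than the grid, which changes the optimum by at most $2cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-opt}]
Take $C=9c$. The argument is the same for both boundary conditions.

(a) For an instance $(N,a,b)$ with $b-a\ge CN$, let $r=(a+b)/2N^2$. By Lemma \ref{lem-bulk}, $r>e$ for yes instances and $r<e$ for no instances. So a Karp reduction from a language $L$ gives a polynomial-time function $r$ from strings to rationals such that $x\in L$ if and only if $r(x)>e$.

We define a language $L\in\mathrm{EXP}$ that has no such function. Regard each string $v$ as a padded description of a deterministic machine, so that every machine has arbitrarily long descriptions. Run this machine on $v0$ and on $v1$ for $2^{|v|}$ steps. If it outputs rationals $r_0$ and $r_1$, put $v0$ in $L$ when $r_0\le r_1$, and put $v1$ in $L$ when $r_0>r_1$. No other strings are in $L$.

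Suppose that a function $r$ as above exists, and let $v$ be a long description of a polynomial-time machine for it. Exactly one of $v0$ and $v1$ is in $L$, and its value under $r$ is no larger than the value of the other. But the first value exceeds $e$ and the second does not, a contradiction.

(b) For inputs with $n$ bits, the advice is a multiple $\tilde e$ of $2^{-n}$ with $|\tilde e-e|\le2^{-n}$. It has $n+O(1)$ bits. Output the integer nearest to $\tilde eN^2$. Since $N<2^n$, the error is at most $4cN+N+1\le CN$.
\end{proof}

\noindent{\bf Higher dimensions.}
In dimension $r\ge3$, give cost $0$ to all pairs in the extra directions. The lattice then splits into $N^{r-2}$ independent planes, so the optimum is multiplied by $N^{r-2}$. This extends Theorems \ref{th-main} and \ref{th-gap}. For arbitrary rules, the proof of Lemma \ref{lem-bulk} shows that the optimum is $eN^r+O(N^{r-1})$, and Theorem \ref{th-opt} follows as before with $g(N)=CN^{r-1}$.

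\end{document}
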